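\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\otb}{\mathbin{\overline{\otimes}}}
\newcommand{\ot}{\otimes}
\newcommand{\ca}{{\mathcal C}}
\newcommand{\Do}{{\mathcal D}}
\newcommand{\Mo}{{\mathcal M}}
\newcommand{\No}{{\mathcal N}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\ele}{{\mathcal L}}
\newcommand{\ku}{{\Bbbk}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title[Equivariant module categories via monadicity]
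{Module categories over equivariantized tensor categories via monadicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a right exact faithful Hopf monad on a finite tensor category $\ca$.
We give a short proof of the theorem of Mombelli and Natale that every exact
indecomposable $\ca^T$-module category comes from a simple exact $T$-equivariant
structure on an exact indecomposable $\ca$-module category. The proof uses no
Morita duality. It also shows that $T$ need not be faithful and that the
$\ca$-module category can be prescribed.
\end{abstract}

\maketitle

\section*{Introduction}

The representations of a finite tensor category are its module categories, and
the best behaved ones are the \emph{exact} module categories of Etingof and
Ostrik \cite{eo}. Over the category of modules of a finite dimensional Hopf
algebra, each exact indecomposable module category consists of the modules over a
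comodule algebra \cite{AM}. Over the equivariantization of a finite tensor
category by a finite group, it consists of equivariant objects in a module
category \cite[Proposition 3.4]{GM}.

\medbreak Both kinds of tensor category have the form $\ca^T$, where $T$ is a
Hopf monad \cite{BV}, \cite{blv} on a finite tensor category $\ca$. Mombelli and
Natale \cite{MN} treat them together by means of \emph{$T$-equivariant
$\ca$-module categories}. These are $\ca$-module categories $\No$ carrying a
monad $U$ on which $T$ coacts, that is, a comodule monad in the sense of Aguiar
and Chase \cite{AC}. Their main result \cite[Corollary 4.13]{MN} says that, for
$T$ right exact and faithful, every exact indecomposable $\ca^T$-module category
$\Mo$ is equivalent to some $\No^U$, with $\No$ exact and indecomposable and $U$
simple and exact.

Their proof, the only one we know of, passes to the dual tensor category
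$\ca\rtimes T$ of $\ca^T$-module endofunctors of $\ca$. It depends on the theorem
that surjective tensor functors preserve projective objects
\cite[Theorem 2.5]{eo}, which is proved with Frobenius--Perron theory, and on
Morita duality for exact module categories \cite[Theorems 3.27 and 3.31]{eo}. The
equivariance axioms are then checked by direct computation.

\medbreak The aim of this note is to give a proof that needs none of this. We fix
$\No$ in advance; $\No=\ca$ will do. We choose a projective generator $P$ of $\Mo$
and a nonzero injective object $I$ of $\No$, and apply Beck's theorem to the functor
$$G:\Mo\to\No,\qquad G(M)=\Fc\big(\underline{\Hom}(P,M)\big)\otb I,$$
where $\Fc:\ca^T\to\ca$ is the forgetful functor. This gives $\Mo\simeq\No^U$,
and the equivariance axioms follow from the universal property of free modules.
The key point is that \emph{all values of $G$ are injective}. This makes $U$
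exact, whether or not $T$ is. It also makes all free $U$-modules projective, which
quickly yields the simplicity of $U$. See Theorem \ref{main} and Corollary
\ref{mn}.

\medbreak Several ingredients are known. The use of the internal Hom goes back to
\cite{O} and \cite{eo}; for the choice of a projective generator see
\cite[Lemma 2.25]{DSS}, and for its combination with Beck's theorem see
\cite[Theorem 4.6]{BBJ}. Lemma \ref{generate} is a form of \cite[Lemma 3.8 and
Proposition 3.9]{eo}. Proposition \ref{coaction} is essentially one direction of
the reconstruction theorem for comodule monads \cite[Theorem 2]{HZ}, which extends
Moerdijk's theorem for bimonads \cite{Moe}; see also \cite{AC}. We include proofs
of both. What appears to be new is the use of the object $I$ and the resulting
proofs of exactness and simplicity.

\medbreak Section \ref{prelim} fixes notation and states two facts from category
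theory. In Section \ref{modcat} we construct $G$ and prove the lemma on exact
module categories that we need. Section \ref{hopf} recalls Hopf monads. Section
\ref{equiv} contains the definition of equivariant structures and the proof of
the theorem.

\section{Preliminaries and Notation}\label{prelim}

Categories and functors are linear over an algebraically closed field $\ku$, of
any characteristic. An Abelian category is \emph{finite} if it is equivalent to the
category of finite dimensional modules over a finite dimensional algebra. An exact
functor between finite categories has a left and a right adjoint
\cite[Corollary 1.9]{DSS}.

\subsection{Tensor categories}
By a \emph{finite tensor category} we mean a finite Abelian rigid monoidal
category with bilinear tensor product and simple unit $\uno$. \emph{Tensor
functors} are exact, faithful and strong monoidal. As coherence allows, we omit
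associativity and unit constraints, for module categories as well.

\subsection{Monads}\label{monads}
Let $(U,\nu,u)$ be a monad on a category $\No$. We write $\No^U$ for the category
of $U$-modules $(N,\,s:U(N)\to N)$ and call its morphisms \emph{$U$-linear}. The
\emph{free module} $\ele_U(N)=(U(N),\nu_N)$ has the universal property that
\begin{equation}\label{free}
\Hom_{\No^U}\big(\ele_U(N),(N',s')\big)\to\Hom_\No(N,N'),\qquad f\mapsto f\,u_N,
\end{equation}
is bijective. In particular, the action $s$ of a module $(N,s)$ is the only
$U$-linear map $\ele_U(N)\to(N,s)$ whose composite with $u_N$ is $\id_N$.

We use Beck's theorem \cite[VI.7]{ML} in the following form. Let $G:\Mo\to\No$ be
an exact faithful functor between Abelian categories, with left adjoint $L$ and
counit $\epsilon$, and let $U=GL$ be the associated monad. Then the comparison
functor
$$K:\Mo\to\No^U,\qquad K(M)=(G(M),G(\epsilon_M)),$$
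is an equivalence. Note that $KL=\ele_U$.

\section{Module categories}\label{modcat}

Let $\Do$ be a finite tensor category. A \emph{$\Do$-module category} is an Abelian
category $\Mo$ with a biexact action $\otb:\Do\times\Mo\to\Mo$. A \emph{module
functor} is a functor $G$ with natural isomorphisms
$\gamma_{V,M}:G(V\otb M)\to V\otb G(M)$ such that
\begin{equation}\label{modfunctor}
(\id_V\otb\gamma_{W,M})\,\gamma_{V,W\otb M}=\gamma_{V\ot W,M},\qquad
\gamma_{\uno,M}=\id.
\end{equation}
By rigidity, the right adjoint of a module functor is again a module functor
\cite[Corollary 2.13]{DSS}. Rigidity also gives natural isomorphisms
\begin{equation}\label{duality}
\begin{aligned}
\Hom(M,V\otb N)&\simeq\Hom(V^*\otb M,N),\\
\Hom(V\otb M,N)&\simeq\Hom(M,{}^*V\otb N).
\end{aligned}
\end{equation}
Hence $V\otb-$ preserves both projective and injective objects. If $M\neq0$, the
exact functor $-\otb M$ is faithful: for $V\neq0$ the evaluation $V^*\ot V\to\uno$
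is an epimorphism, so $M$ is a quotient of $V^*\otb V\otb M$ and $V\otb M\neq0$.

\begin{lema}\label{functor}
Let $\Fc:\Do\to\ca$ be a tensor functor between finite tensor categories. Let
$\Mo$ be a finite $\Do$-module category, and let $\No$ be a nonzero finite
$\ca$-module category, on which $\Do$ acts through $\Fc$. Then there is an exact
faithful $\Do$-module functor $G:\Mo\to\No$ whose left adjoint $L$ is exact and
sends every object to a projective object.
\end{lema}

\begin{proof}
Choose a projective generator $P$ of $\Mo$ and a nonzero injective object $I$ of
$\No$. Let $E=\underline{\Hom}(P,-):\Mo\to\Do$ be the right adjoint of the module
functor $-\otb P$, so that
$$\Hom_\Do(V,E(-))\simeq\Hom_\Mo(V\otb P,-).$$
The right hand side is exact for every $V$ and faithful for $V=\uno$. So $E$ is
exact and faithful. Then $G=\Fc E(-)\otb I$ is a composite of three exact faithful
$\Do$-module functors.

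Every $G(M)$ is injective. In particular $G$ sends short exact sequences to split
ones. Therefore
$$\Hom_\Mo(L(N),M)\simeq\Hom_\No(N,G(M))$$
is exact in each of the variables $N$ and $M$. Exactness in $N$ implies that $L$ is
exact, and exactness in $M$ says that $L(N)$ is projective.
\end{proof}

A finite module category $\Mo$ is \emph{exact} if $R\otb M$ is projective whenever
$R\in\Do$ is. It is \emph{indecomposable} if it is nonzero and is not a direct sum
of two nonzero module categories. These two hypotheses on $\Mo$ will enter only
through the next lemma, due to Etingof and Ostrik.

\begin{lema}\label{generate}
Let $M$ be a nonzero object of an exact indecomposable $\Do$-module category
$\Mo$. Then every projective object of $\Mo$ is a direct summand of $V\otb M$ for
some $V\in\Do$.
\end{lema}

\begin{proof}
Let $S$ be a simple quotient of $M$ and $R$ a projective generator of $\Do$. Since
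$R$ maps onto $\uno$, every $N\in\Mo$ is a quotient of the projective object
$R\otb N$. Consider the full subcategories
$$\Ac=\{A:\Hom(R\otb S,A)=0\},\qquad \Bc=\{B:\Hom(\Ac,B)=0\}.$$
It suffices to show that $\Ac=0$. Indeed, $R\otb S$ is then a projective
generator, so every object is a quotient of some $R^{\oplus n}\otb M$.

If $A\in\Ac$, then $\Hom(V\otb S,A)=0$ for all $V\in\Do$, because $R$ is a
generator. So by \eqref{duality} the action preserves $\Ac$, and hence also $\Bc$.
Both are Serre subcategories, as they are defined by the vanishing of maps from
projective objects, namely $R\otb S$ and the $R\otb A$ with $A\in\Ac$. Since
$\Ac\cap\Bc=0$, there are no nonzero maps between them in either direction. The
simple object $S$ is not in $\Ac$, so it is in $\Bc$.

A simple object $S'\in\Ac$ is a quotient of $R\otb S'\in\Ac$, and any other simple
object is a quotient of $R\otb S\in\Bc$. Thus $\Mo$ has a projective generator in
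$\Ac\oplus\Bc$, and projective presentations give $\Mo=\Ac\oplus\Bc$. As
$\Bc\neq0$, we get $\Ac=0$.
\end{proof}

\section{Hopf monads and tensor categories}\label{hopf}

From now on $\ca$ is a finite tensor category and $(T,\mu,\eta)$ is a right exact
Hopf monad on $\ca$ \cite{blv}. Thus $T$ has a comonoidal structure
$$\xi_{X,Y}:T(X\ot Y)\to T(X)\ot T(Y),\qquad \phi:T(\uno)\to\uno,$$
for which $\mu$ and $\eta$ are comonoidal, and its fusion operators are
invertible. The formula $(X,r)\ot(Y,s)=(X\ot Y,(r\ot s)\xi_{X,Y})$ makes $\ca^T$ a
tensor category with unit $(\uno,\phi)$, and the forgetful functor
$\Fc:\ca^T\to\ca$ is a tensor functor \cite[Proposition 2.3]{BN}. The category
$\ca^T$ is finite, because the left adjoint $\ele_T$ of the exact faithful functor
$\Fc$ preserves projective generators.

That $\mu$ is comonoidal means that
\begin{equation}\label{mu}
\xi_{X,Y}:\ele_T(X\ot Y)\to\ele_T(X)\ot\ele_T(Y),\qquad
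\phi:\ele_T(\uno)\to(\uno,\phi)
\end{equation}
are $T$-linear. That $\eta$ is comonoidal means that
\begin{equation}\label{eta}
\xi_{X,Y}\,\eta_{X\ot Y}=\eta_X\ot\eta_Y,\qquad \phi\,\eta_\uno=\id_\uno.
\end{equation}

\section{Module categories over $\ca^T$}\label{equiv}

\subsection{$T$-equivariant module categories}
We write out \cite[Definitions 4.2 and 4.8]{MN} as equations.

\begin{defi}\label{defi}
A \emph{$T$-equivariant structure} on a $\ca$-module category $\No$ is a monad
$(U,\nu,u)$ on $\No$ together with a natural transformation
$c_{X,N}:U(X\otb N)\to T(X)\otb U(N)$ such that, for $X,Y\in\ca$ and $N\in\No$,
\begin{align}
(\id_{T(X)}\otb c_{Y,N})\,c_{X,Y\otb N}
 &=(\xi_{X,Y}\otb\id_{U(N)})\,c_{X\ot Y,N},\label{e1}\\
(\phi\otb\id_{U(N)})\,c_{\uno,N}&=\id_{U(N)},\label{e2}\\
c_{X,N}\,u_{X\otb N}&=\eta_X\otb u_N,\label{e3}\\
c_{X,N}\,\nu_{X\otb N}&=(\mu_X\otb\nu_N)\,c_{T(X),U(N)}\,U(c_{X,N}).\label{e4}
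\end{align}
A \emph{morphism} $\alpha:(U,c)\to(\widetilde U,\widetilde c\,)$ of such structures
is a morphism of monads satisfying
\begin{equation}\label{morphism}
\widetilde c_{X,N}\,\alpha_{X\otb N}=(\id_{T(X)}\otb\alpha_N)\,c_{X,N}.
\end{equation}
It is \emph{surjective} if every $\alpha_N$ is an epimorphism. The structure
$(U,c)$ is \emph{exact} if $U$ is an exact functor. It is \emph{simple} if every
surjective morphism from it to a nonzero structure is an isomorphism.
\end{defi}

The word ``nonzero'' is implicit in \cite{MN}, since every structure maps onto the
zero monad. For a $T$-equivariant structure $(U,c)$, the action of $\ca^T$ on
$\No^U$ is defined by
\begin{equation}\label{action}
(X,r)\otb(N,s)=\big(X\otb N,\ (r\otb s)\,c_{X,N}\big).
\end{equation}
For the structures that we construct, the next proof also shows that this formula
does define an action.

\begin{prop}\label{coaction}
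Let $\Mo$ be a $\ca^T$-module category and $\No$ a $\ca$-module category. Let
$(G,\gamma):\Mo\to\No$ be an exact faithful $\ca^T$-module functor with left
adjoint $L$. Then the monad $U=GL$ admits a $T$-equivariant structure such that
$K:\Mo\to\No^U$ is an equivalence of $\ca^T$-module categories.
\end{prop}

\begin{proof}
By Beck's theorem $K$ is an equivalence. We first transport the action of $\ca^T$
along it. Given $V=(X,r)\in\ca^T$ and $(N,s)\in\No^U$, choose an isomorphism
$i:(N,s)\to K(M)$. Let $V\otb(N,s)$ be the object $X\otb N$ with the unique
$U$-action for which the isomorphism
$$i_V=\gamma_{V,M}^{-1}\,(\id_X\otb i):X\otb N\to K(V\otb M)$$
is $U$-linear. Let $f:V\to V'$ be $T$-linear, let $g:(N,s)\to(N',s')$ be
$U$-linear, and let $i'$ be a choice for $(N',s')$. Since $K$ is full,
$i'g\,i^{-1}=G(h)$ for some $h$, and the naturality of $\gamma$ gives
$i'_{V'}(f\otb g)=G(f\otb h)\,i_V$. Hence \emph{$f\otb g$ is $U$-linear}. Taking
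identities for $f$ and $g$, we see that $V\otb(N,s)$ does not depend on $i$. By
\eqref{modfunctor} we have $(i_W)_V=i_{V\ot W}$ and $i_\uno=i$. So we have an action
of $\ca^T$ on $\No^U$ lifting the one on $\No$, and $(K,\gamma)$ is an equivalence
of module categories.

\medbreak Using \eqref{free}, define
$$c_{X,N}:\ele_U(X\otb N)\to\ele_T(X)\otb\ele_U(N)$$
as the unique $U$-linear map satisfying \eqref{e3}. For morphisms $a:X\to X'$ in
$\ca$ and $b:N\to N'$ in $\No$, the maps $c_{X',N'}\,U(a\otb b)$ and
$(T(a)\otb U(b))\,c_{X,N}$ are $U$-linear, and both give $\eta_{X'}a\otb u_{N'}b$
when composed with $u$. By \eqref{free} they are equal, so $c$ is natural. In the
same way, both sides of \eqref{e1} and \eqref{e2} are $U$-linear maps out of a
free module, by \eqref{mu}. Composed with $u$, both sides of \eqref{e1} give
$\eta_X\otb\eta_Y\otb u_N$ and both sides of \eqref{e2} give $u_N$, by
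\eqref{eta}. So these two equations hold.

\medbreak Finally, $(r\otb s)\,c_{X,N}$ is a $U$-linear map
$\ele_U(X\otb N)\to(X,r)\otb(N,s)$ whose composite with $u$ is the identity. It is
therefore the $U$-action of $(X,r)\otb(N,s)$. In other words, the transported
action is \eqref{action}. In particular $U$ acts on $\ele_T(X)\otb\ele_U(N)$ by
$(\mu_X\otb\nu_N)\,c_{T(X),U(N)}$, so \eqref{e4} just says that $c_{X,N}$ is
$U$-linear.
\end{proof}

\subsection{Finite module categories over $\ca^T$}

\begin{teo}\label{main}
Let $T$ be a right exact Hopf monad on a finite tensor category $\ca$. Let $\Mo$
be a finite $\ca^T$-module category and $\No$ any nonzero finite $\ca$-module
category. Then there is a $T$-equivariant structure $(U,c)$ on $\No$ with the
following properties:
\begin{enumerate}
\item[1.] $U$ is exact, and $\Mo\simeq\No^U$ as $\ca^T$-module categories.
\item[2.] If $\Mo$ is exact and indecomposable, then $(U,c)$ is simple.
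\end{enumerate}
\end{teo}

\begin{proof}
1. Apply Proposition \ref{coaction} to the functor $G$ that Lemma \ref{functor}
provides for $\Fc:\ca^T\to\ca$. The monad $U=GL$ is exact because $G$ and $L$ are.

\medbreak 2. Let $\alpha:(U,c)\to(\widetilde U,\widetilde c\,)$ be a morphism with
$\widetilde U\neq0$, and let $N\in\No$. It suffices to show that $\alpha_N$ is a
monomorphism.

Take a nonzero $\widetilde U$-module $(Z,s)$, for instance a free one. Then
$(Z,s\alpha_Z)$ is a nonzero object of $\No^U\simeq\Mo$. The free module
$\ele_U(N)=KL(N)$ is projective by Lemma \ref{functor}. So Lemma \ref{generate}
gives an object $(X,r)\in\ca^T$ and a $U$-linear split monomorphism
$$j:\ele_U(N)\to(X,r)\otb(Z,s\alpha_Z).$$
By \eqref{action} and \eqref{morphism}, $U$ acts on the target by
$t\,\alpha_{X\otb Z}$, where $t=(r\otb s)\,\widetilde c_{X,Z}$. The $U$-linearity
of $j$ and the naturality of $\alpha$ now give
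$$j=j\,\nu_N\,U(u_N)=t\,\alpha_{X\otb Z}\,U(j\,u_N)
   =t\,\widetilde U(j\,u_N)\,\alpha_N.$$
Since $j$ is a monomorphism in $\No$, so is $\alpha_N$.
\end{proof}

The theorem of Mombelli and Natale is the case of a faithful $T$ in the following
statement.

\begin{cor}\label{mn}
Let $T$ be a right exact Hopf monad on a finite tensor category $\ca$. Every exact
indecomposable $\ca^T$-module category is equivalent, as a module category, to
$\No^U$ for some exact indecomposable $\ca$-module category $\No$ and some simple
exact $T$-equivariant structure $(U,c)$ on $\No$.
\end{cor}

\begin{proof}
Take $\No=\ca$ in Theorem \ref{main}. This module category is exact because, by
rigidity, $R\ot X$ is projective whenever $R$ is. It is indecomposable because in
any decomposition the simple object $\uno$ lies in one summand, which then
contains every $X=X\ot\uno$.
\end{proof}

\begin{rmk}
Our $\No$ is not the category used in the proof of \cite[Corollary 4.13]{MN}, and
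we neither use nor reprove the auxiliary result \cite[Theorem 4.12]{MN} on module
categories over the dual tensor category. In that proof $\No$ is a category of
module functors from $\ca$ to $\Mo$. Morita duality makes it exact and
indecomposable over the dual tensor category, but it need not be so over $\ca$.
For example, let $\ca=\Mo=\vect_\ku$ and $T=H\ot-$, with $H$ a finite dimensional
Hopf algebra. The functor category is then equivalent to the category of finite
dimensional $H$-comodules, which is exact and indecomposable over $\vect_\ku$ only
when $H=\ku$. In Corollary \ref{mn} both properties hold over $\ca$ itself.
\end{rmk}

\end{document}
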